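# The optimal rate–reliability–secrecy trade-off of strictly degraded classical and quantum wiretap channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frey, Bjelaković, Nötzel and Stańczak proved that every rate below the Holevo difference is achievable over an infinite-dimensional classical–quantum wiretap channel, with exponentially small decoding error and semantic-security leakage. We prove a sharp version with a matching converse for strictly degraded channels, including the bosonic Gaussian channel of their example. We obtain the exact second-order rate and the optimal error and secrecy exponents to leading order near capacity. The theorem also closes the gap between the second-order bounds of Yang, Schaefer and Poor for the classical Gaussian and binary symmetric wiretap channels.

## 1. Results

### 1.1 Model

A wiretap channel is a measurable map $x\mapsto(\rho_x,\omega_x)$ giving the states of the receiver, Bob, and the eavesdropper, Eve. Each output is either quantum, on a separable Hilbert space, or classical. For a classical output, states are densities, operators are functions, tr is the integral, and Hilbert–Schmidt space is $L^2$. The arguments below read the same in both cases. Logarithms are natural.

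For a word $x=(x_1,\dots,x_n)$, the symbols $\rho_x,\omega_x$ denote tensor products. A word is *admissible* if it obeys the cost constraint, when there is one. For an input law $P$, put $\rho_P=\int\rho_x\,dP$ and $\chi_B(P)=\int D(\rho_x\|\rho_P)\,dP$. Define $\omega_P$ and $\chi_E(P)$ likewise.

A code with $M$ messages consists of a stochastic encoder $P(dx|m)$ on admissible words and operators $Y_m\ge0$ with $\sum_mY_m\le1$. Let $\bar\rho_m,\bar\omega_m$ be the output states for message $m$. Following [1], let $M^*(n,\epsilon,\delta)$ be the largest $M$ for which some code satisfies
$$
\frac1M\sum_m\operatorname{tr}\bar\rho_m(1-Y_m)\le\epsilon,\qquad
\max_{m,m'}\tfrac12\|\bar\omega_m-\bar\omega_{m'}\|_1\le\delta .
$$
The second condition bounds Eve's semantic-security advantage by $\delta$ [1, Lemma 1].

### 1.2 Previous results

Under moment assumptions, Theorems 1 and 2 of [1] achieve every rate $R<\chi_B(P)-\chi_E(P)$ with $\epsilon=e^{-n\gamma_1}$ and $\delta=e^{-n\gamma_2}$, for some $\gamma_1,\gamma_2>0$. They give no converse. Better achievable exponents follow from the covering bound of Cheng and Gao [7] and the packing bound of Cheng and Liu [8]. The covering exponent is exact for random codebooks [9], but this does not constrain arbitrary wiretap codes. Strong converses, which concern rates above capacity, are proved in [10–12].

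For fixed $\epsilon,\delta$ and classical degraded channels, Yang, Schaefer and Poor [2] proved
$$
\sqrt{V_B}\,\Phi^{-1}(\epsilon)+\sqrt{V_E}\,\Phi^{-1}(\delta)-o(1)
\le\frac{\log M^*-nC}{\sqrt n}\le
\sqrt{V_3}\,\Phi^{-1}(\epsilon+\delta)+o(1)
\tag{1}
$$
under total-variation secrecy. Here $C$ is the secrecy capacity, $\Phi$ is the standard normal distribution function, and $V_B,V_E,V_3$ are information variances. They closed the gap when Bob's channel is deterministic and wrote that doing so in general "seems very difficult". The bounds (1) remain the benchmark in [3].

For quantum outputs, lower bounds of the same form are due to Cheng and Gao [4] and, on separable spaces with finite input alphabets, to Wilde [5]. Exact second-order results have recently appeared for the quantum erasure channel [6] and for other multi-terminal problems [13].

### 1.3 New results

We treat three classes of strictly degraded channels. In each, $C=\chi_B-\chi_E$.

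**(Bos) The bosonic channel of [1, Section VI].** The inputs are complex, with $\|x\|^2\le n\mathcal E$. Let $U(\cdot)$ be the displacement operator and $\tau_N$ the thermal state with mean photon number $N$. Each party receives $U(\sqrt\kappa x)\tau_NU(\sqrt\kappa x)^*$, with its own parameters $\kappa,N>0$. We assume
$$
\frac{N_B}{\kappa_B}<\frac{N_E}{\kappa_E},\qquad
\frac{N_B+1}{\kappa_B}<\frac{N_E+1}{\kappa_E}.
\tag{2}
$$
Put $\beta(N)=\log(1+1/N)$, $g(N)=\log(N+1)+N\beta(N)$ and $N'=N+\kappa\mathcal E$. For each party set
$$
\chi=g(N')-g(N),\qquad
V=(\beta(N)-\beta(N'))^2N(N+1)+\beta(N')^2\kappa\mathcal E(2N+1).
$$

**(Gau) The classical real Gaussian channel.** The noise variances satisfy $0<N_B<N_E$, and $\|x\|^2\le n\mathcal E$. For each party set
$$
\chi=\tfrac12\log(1+\mathcal E/N),\qquad V=\frac{\mathcal E(\mathcal E+2N)}{2(\mathcal E+N)^2}.
$$

**(Fin) Finite input alphabet, outputs of any dimension, no cost.** There are a channel $\mathcal N$ and $\lambda\in(0,1)$ such that, for every letter $y$,
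$$
\mathcal N(\rho_y)=\omega_y,\qquad \mathcal N-\lambda\,\omega_y\operatorname{tr}(\cdot)\ \text{ is completely positive}.
$$
In finite dimension, the second condition holds if $\mathcal N$ has a positive definite Choi matrix or, classically, positive transition probabilities.

We assume that $\chi_B(P)-\chi_E(P)$ has a unique maximizer $P^*$. We also assume that each $\rho_y$ is dominated by a multiple of $\rho_{P^*}$, which is automatic if $P^*$ has full support. Put $\chi_B=\chi_B(P^*)$ and $V_B=\sum_yP^*(y)V(\rho_y\|\rho_{P^*})$, where $V(\cdot\|\cdot)$ is the relative entropy variance. Define $\chi_E,V_E$ likewise, and assume $V_B,V_E>0$. This class contains all pairs of binary symmetric channels with $0<p_B<p_E<1/2$.

Write $a=\sqrt{V_B}$ and $b=\sqrt{V_E}$. For $\epsilon,\delta>0$ with $\epsilon+\delta<1$, define
$$
r(\epsilon,\delta)=\max_{0\le p<\epsilon,\ 0\le q<\delta}
\left[a\,\Phi^{-1}\!\Big(\frac{\epsilon-p}{1-p-q}\Big)+b\,\Phi^{-1}\!\Big(\frac{\delta-q}{1-p-q}\Big)\right].
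\tag{3}
$$

**Theorem 1.** Fix a channel in one of the three classes and $\zeta>0$. There are $c,K>0$ such that, whenever $\epsilon,\delta>0$, $\epsilon+\delta\le1-\zeta$ and $d:=\log\frac n{\epsilon\delta}\le cn$,
$$
\big|\log M^*(n,\epsilon,\delta)-nC-\sqrt n\,r(\epsilon,\delta)\big|\le K\,d\log(n/d).
$$

The codes we construct have *maximal* error at most $\epsilon$. The converse needs only average error and *average* leakage. The theorem therefore holds under these criteria too.

**Corollary 2.**

1. For fixed $\epsilon,\delta>0$ with $\epsilon+\delta<1$,
$$\log M^*=nC+\sqrt n\,r(\epsilon,\delta)+O(\log^2n).$$
2. For all sufficiently small $\epsilon,\delta$, we have $r=a\Phi^{-1}(\epsilon)+b\Phi^{-1}(\delta)$. If $V_B\ne V_E$, then $r$ is strictly larger than this on a nonempty open set. Thus the lower bound in (1) is optimal for small errors, but not for all errors.
3. Let $\gamma_1,\gamma_2>0$ with $\gamma=\gamma_1+\gamma_2$ small. Both the upper and the lower limit of $\frac1n\log M^*(n,e^{-n\gamma_1},e^{-n\gamma_2})$ equal
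$$
C-\sqrt{2V_B\gamma_1}-\sqrt{2V_E\gamma_2}+O(\gamma\log(1/\gamma)).
$$
In particular, as $R\uparrow C$, the best common exponent in the theorems of [1], over all codes, is $(1+o(1))(C-R)^2/(2(a+b)^2)$.

The numerical example in [1] has $N_B=N_E$ and $\kappa_B>\kappa_E$, so it satisfies (2). For $\epsilon=2\delta=0.01$, the bounds plotted there lie about $21/\sqrt n$ below capacity. The optimal back-off is asymptotically about $0.19/\sqrt n$.

The main new ingredients are a dimension-free one-shot converse (Theorem 5) and an amplification property of the degrading map (Proposition 7). We make no converse claim without strict degradedness, for example when $N_B=0$. We do not determine the exponents far from capacity.

## 2. Two lemmas on pairs of states

A *test* is an operator $0\le T\le1$. We write $\{A>B\}$ for the positive spectral projection of $A-B$, and $|A|^2=A^*A$. The Hilbert–Schmidt norm and inner product are $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$. The positive constants $c,K$ depend only on the channel and $\zeta$, and may change from line to line. All operators below arise from measurable data by functional calculus, products and weak limits, so they are weakly measurable.

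For states $\rho,\sigma$, put $h(t)=\operatorname{tr}(\rho-e^t\sigma)_+$. This function is nonincreasing. Every test $T$, and the particular test $T_t=\{\rho>e^t\sigma\}$, satisfy
$$
\operatorname{tr}\rho T\le h(t)+e^t\operatorname{tr}\sigma T,\qquad
\operatorname{tr}\rho T_t\ge h(t),\qquad \operatorname{tr}\sigma T_t\le e^{-t}.
\tag{4}
$$

The first lemma is a variant of the Datta–Renner lemma; see [14].

**Lemma 3.** There is a contraction $G=G(\rho,\sigma,t)$ with
$$
G\rho G^*\le e^t\sigma,\qquad \operatorname{tr}\rho|1-G|^2\le h(t),\qquad \operatorname{tr}\sigma|1-G|^2\le e^{-t}.
$$
Moreover, $G\rho^{1/2}=e^{t/2}\sigma^{1/2}Z$ for some contraction $Z$.

*Proof.* Let $A=e^t\sigma$ and $B=A+(\rho-A)_+$, so that $A\le B$ and $\rho\le B$. Define a contraction by $GB^{1/2}=A^{1/2}$ and $G=0$ on $\ker B$. Then $G\rho G^*\le GBG^*=A$. Since $B^{1/2}\ge A^{1/2}$,
$$
\operatorname{tr}B|1-G|^2=\|B^{1/2}-A^{1/2}\|_2^2\le\operatorname{tr}(B-A)=h(t)\le1.
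$$
This gives both trace bounds. The last assertion is Douglas's factorization of $G\rho G^*\le e^t\sigma$. ∎

Suppose $\operatorname{supp}\rho\subset\operatorname{supp}\sigma$, and diagonalize $\rho=\sum_i\lambda_i|u_i\rangle\langle u_i|$ and $\sigma=\sum_j\mu_j|v_j\rangle\langle v_j|$. The Nussbaum–Szkoła variable $\imath$ takes the value $\log(\lambda_i/\mu_j)$ with probability $\lambda_i|\langle v_j|u_i\rangle|^2$. Classically it is the log-likelihood ratio.

Its mean is $D(\rho\|\sigma)$, its variance is $V(\rho\|\sigma)$, and $\mathbb Ee^{-\imath}\le1$. For product states it is a sum of independent variables. The next lemma is a form of the standard relation between $\imath$ and hypothesis testing [15].

**Lemma 4.** For $u>0$,
$$
\Pr[\imath>t+u]-2e^{-u/2}\le h(t)\le\Pr[\imath>t-u]+2e^{-u/2}.
$$

*Proof.* Put $\Omega=\rho^{1/2}$. Let $E_s$ project Hilbert–Schmidt space onto the span of those $|v_j\rangle\langle u_i|$ with $\lambda_i>e^s\mu_j$. Then $\|E_s\Omega\|_2^2=\Pr[\imath>s]$.

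For the upper bound, note that $\|(1-E_{t-u})T_t\Omega\|_2^2\le e^{t-u}\operatorname{tr}\sigma T_t\le e^{-u}$. Hence $y=\langle\Omega,T_t\Omega\rangle\ge h(t)$ satisfies
$$
y\le\sqrt{y\Pr[\imath>t-u]}+e^{-u/2}\le\tfrac12\big(y+\Pr[\imath>t-u]\big)+e^{-u/2}.
$$

For the lower bound, put $w=E_{t+u}\Omega$. Comparing coefficients gives $\sigma^{1/2}w=w'\rho^{1/2}$ with $\|w'\|_2\le e^{-(t+u)/2}\|w\|_2$. Lemma 3 now gives
$$
|\langle w,G\Omega\rangle|\le e^{t/2}\|\sigma^{1/2}w\|_1\le e^{-u/2}\|w\|_2 .
$$
Thus $\|w\|_2^2=\langle w,\Omega\rangle\le(\sqrt{h(t)}+e^{-u/2})\|w\|_2$. The bound follows because $\|w\|_2\le1$. ∎

## 3. A one-shot converse

In this section and the next, $x$ ranges over the admissible inputs of a single channel. Suppose $\omega_x=\mathcal N(\rho_x)$. Fix $\eta\in(0,1)$ and $\Gamma\ge1$. To a test $T$ for Eve, associate the projection $\hat T=\{\mathcal N^*(T)>1/\Gamma\}$ for Bob. Then
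$$
\operatorname{tr}\sigma\hat T\le\Gamma\operatorname{tr}\mathcal N(\sigma)T\quad\text{for every state }\sigma.
\tag{5}
$$
Call $\mathcal N$ **$(\eta,\Gamma)$-amplifying** if, for every $x$ and every test $T$,
$$
\operatorname{tr}\omega_xT\ge\eta^2/4\quad\Longrightarrow\quad\operatorname{tr}\rho_x\hat T\ge1-\eta^2 .
$$
In words, whatever Eve detects occasionally, Bob detects almost always, at the cost of a factor $\Gamma$ in false alarms.

Fix reference states $\sigma_1,\dots,\sigma_J$ and a measurable index $j(x)$. Let $h_x^B$ and $h_x^E$ be the functions $h$ of the pairs $(\rho_x,\sigma_{j(x)})$ and $(\omega_x,\mathcal N(\sigma_{j(x)}))$.

**Theorem 5.** Suppose $\mathcal N$ is $(\eta,\Gamma)$-amplifying, and $h_x^E(\Lambda)\le\eta$ for all $x$ and some integer $\Lambda\ge1$. Consider a code with average error at most $\epsilon$ and with $\frac1{2M}\sum_m\|\bar\omega_m-\bar\omega\|_1\le\delta$ for some state $\bar\omega$. Then there is a measurable function $\ell(m,x)$ such that
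$$
\mathbb E\,h_x^E(\ell)\le\delta+6\eta,\qquad
\mathbb E\big[1-h_x^B(\log M+\ell-\Delta)\big]\le\epsilon+9\eta,
$$
where $\Delta=\log\big(eJ(\Lambda+1)\Gamma^2\eta^{-7}\big)$. The expectations are over uniform $m$ and $x\sim P(\cdot|m)$.

Thus every code is constrained as if it were a random binning code that uses $\ell(m,x)$ nats of randomization.

*Proof.* **Thresholds.** Put $G_{j,k}=G(\bar\omega,\mathcal N(\sigma_j),k)$. Let $k=k(x)$ and $l=l(m,x)$ be the least elements of $\{0,\dots,\Lambda-1\}$ satisfying, respectively,
$$
\operatorname{tr}\omega_x|1-G_{j(x),k}|^2\le\eta^2,\qquad
\operatorname{tr}(\omega_x-e^l\bar\omega_m)_+\le\eta^2.
$$
In either case, use the value $\Lambda$ if there is no such element. Set $\ell=k+l+2\log(1/\eta)$, and abbreviate $j=j(x)$.

**Eve.** Put $G_m=G(\bar\omega_m,\bar\omega,0)$ and $u_E=\|(1-G_m)\omega_x^{1/2}\|_2$. Lemma 3 gives $\mathbb Eu_E^2\le\delta$.

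Suppose $k,l<\Lambda$, and let
$$
v=G_{j,k}\,G_m\,G(\omega_x,\bar\omega_m,l)\,\omega_x^{1/2}.
$$
Three applications of Lemma 3 give $vv^*\le e^{k+l}\mathcal N(\sigma_j)$. Telescoping the three contractions gives $\|\omega_x^{1/2}-v\|_2\le u_E+2\eta$.

For $T=\{\omega_x>e^\ell\mathcal N(\sigma_j)\}$, (4) gives $\|Tv\|_2\le\eta$. Therefore
$$
\sqrt{h_x^E(\ell)}\le\|T\omega_x^{1/2}\|_2\le u_E+3\eta .
$$
Since $h_x^E\le1$, this implies $h_x^E(\ell)\le u_E^2+6\eta$. The same inequality holds if $k$ or $l$ equals $\Lambda$, because then $h_x^E(\ell)\le\eta$. Averaging proves the first claim.

**Amplified tests.** For $k\ge1$, let $S_{j,k}=\hat T$ with $T=\frac14|1-G_{j,k-1}|^2$. For $l\ge1$, let $A_{m,x}=\hat T$ with $T=\{\omega_x>e^{l-1}\bar\omega_m\}$. Put $S_{j,0}=1$, and put $A_{m,x}=1$ when $l=0$. Note that $S_{j,k}$ depends on $x$ only through $(j,k)$.

Write $\Omega=\rho_x^{1/2}$. The minimality of $k,l$ and amplification give
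$$
\|(1-S_{j,k})\Omega\|_2\le\eta,\qquad\|(1-A_{m,x})\Omega\|_2\le\eta.
\tag{6}
$$
Lemma 3, (4) and (5) give
$$
\operatorname{tr}\sigma_jS_{j,k}\le\Gamma e^{-k},\qquad
\operatorname{tr}\bar\rho_mA_{m,x}\le e\Gamma e^{-l}.
$$
Let $\bar A_m=\int e^{l(m,x)}A_{m,x}\,P(dx|m)$, so that $\operatorname{tr}\bar\rho_m\bar A_m\le e\Gamma$. Put $Q_m=1-\{\bar A_m>e\Gamma/\eta^2\}$ and $u_B=\|(1-Q_m)\Omega\|_2$. Markov's inequality gives $\mathbb Eu_B^2\le\eta^2$.

**Bob.** Define
$$
W=S_{j,k}Y_mQ_mA_{m,x},\qquad \Pi=\{WW^*>\eta^2\}.
$$
Bound the term belonging to $(j(x),k(x))$ by the sum over all $(j,k)$. Since $\sum_mY_m^2\le1$,
$$
\mathbb E\big[e^{k+l}\operatorname{tr}\sigma_jWW^*\big]
\le\frac1M\sum_{m,j,k}e^k\operatorname{tr}\sigma_jS_{j,k}Y_mQ_m\bar A_mQ_mY_mS_{j,k}
\le\frac{eJ(\Lambda+1)\Gamma^2}{M\eta^2}.
$$
Put $t=\log M+\ell-\Delta$. As $\Pi\le\eta^{-2}WW^*$, we obtain
$$
\mathbb E\big[e^t\operatorname{tr}\sigma_j\Pi\big]\le\eta.
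\tag{7}
$$

Let $y=\operatorname{tr}\rho_xY_m$ and $w=S_{j,k}Y_m\Omega$. Then $\|w\|_2^2\le y$, and (6) gives
$$
|\langle\Omega,w\rangle-y|\le\eta,\qquad \|w-W\Omega\|_2\le u_B+\eta.
$$
Also $\|(1-\Pi)W\|\le\eta$, so $\|(1-\Pi)w\|_2\le u_B+2\eta$. Hence
$$
y\le|\langle\Pi\Omega,w\rangle|+u_B+3\eta\le\tfrac12(\operatorname{tr}\rho_x\Pi+y)+u_B+3\eta .
$$
Averaging yields $1-\epsilon\le\mathbb E\operatorname{tr}\rho_x\Pi+8\eta$. By (4) and (7), the right side is at most $\mathbb Eh_x^B(t)+9\eta$. ∎

## 4. A matching one-shot construction

This section does not use degradedness. Let $\pi$ be a law on admissible inputs, and let $\sigma_B,\sigma_E$ be states with $\int\rho_x\,d\pi\le\nu\sigma_B$. Here $h_x^B,h_x^E$ refer to the pairs $(\rho_x,\sigma_B)$ and $(\omega_x,\sigma_E)$.

**Theorem 6.** Let $\ell\ge0$ be a random variable with at most three values, independent of $x\sim\pi$. For all $M\ge1$ and $\eta\in(0,1)$, there is a code with $M$ messages, maximal error at most $\epsilon_0+10\eta$, and $\max_{m,m'}\frac12\|\bar\omega_m-\bar\omega_{m'}\|_1\le\delta_0+2\eta$. Here
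$$
\epsilon_0=\mathbb E\big[1-h_x^B(\log M+\ell+\Delta')\big],\qquad
\delta_0=\mathbb Eh_x^E(\ell),\qquad \Delta'=\log(2175\,\nu\eta^{-7}).
$$

*Proof.* Let $\ell=\ell_k$ with probability $p_k$. Take $M'=\lceil4M/\eta\rceil$ provisional messages, and put $I_k=\lceil144e^{\ell_k}\eta^{-4}\rceil$. Draw independent words $x_{mki}\sim\pi$ for $i\le I_k$. To send $m$, choose $k$ with probability $p_k$, choose $i$ uniformly, and transmit $x_{mki}$.

**Reliability.** Let $T_{mki}=\{\rho_{x_{mki}}>Me^{\ell_k+\Delta'}\sigma_B\}$ and $\Sigma=\eta^21+\sum_{m,k,i} T_{mki}$. Decode with
$$
Y_m=\Sigma^{-1/2}\sum_{k,i}T_{mki}\,\Sigma^{-1/2}.
$$
The Hayashi–Nagaoka inequality [16], with parameter $\eta$, gives for each $T=T_{mki}$
$$
1-\Sigma^{-1/2}T\Sigma^{-1/2}\le(1+\eta)(1-T)+\tfrac4\eta(\Sigma-T).
$$
By independence and (4), the tests of all other words have total expected acceptance at most
$$
\nu\,\frac{M'}M\sum_kI_ke^{-\ell_k-\Delta'}\le\eta^2 .
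$$
So the expected error $\bar\epsilon$ of each message is at most $\epsilon_0+9\eta$.

**Secrecy.** We use the decomposition from the proof of [1, Theorem 3], with $G=G(\omega_x,\sigma_E,\ell_k)$ in place of typical projections:
$$
\omega_x=(1-G)\omega_x(1-G)^*+H+H^*,\qquad H=G\omega_x(1-G^*/2).
$$
By Lemma 3, $H=e^{\ell_k/2}\sigma_E^{1/2}H'$ with $\|H'\|_2\le3/2$. By Hölder's inequality and independence, the average of $I_k$ copies of $H$ deviates from its mean by at most $\frac32(e^{\ell_k}/I_k)^{1/2}\le\eta^2/8$ in expected trace norm. Thus
$$
\bar\omega_m=A+R_m+X_m,\qquad R_m\ge0,\qquad \mathbb E\|X_m\|_1\le\eta^2/4,
$$
where $A=\mathbb E(H+H^*)$ does not depend on $m$.

Lemma 3 gives $1-\operatorname{tr}A\le\delta_0$, so $\operatorname{tr}R_m\le\delta_0+\|X_m\|_1$. Any two messages with $\|X_m\|_1\le\eta$ therefore have trace distance at most $\delta_0+2\eta$.

**Expurgation.** By Markov's inequality, the error of a message exceeds $\bar\epsilon+\eta$ with probability at most $1/(1+\eta)\le1-\eta/2$. Also $\Pr[\|X_m\|_1>\eta]\le\eta/4$. Hence some codebook has at least $M'\eta/4\ge M$ messages for which neither event occurs. Keep $M$ of them. ∎

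**Remark.** Theorem 6 contains Theorems 1 and 2 of [1], under weaker hypotheses. It suffices that the mean cost under $P$ is strictly below the budget and that $\int\operatorname{tr}\omega_x^{1+s}\omega_P^{-s}\,dP<\infty$ for some $s>0$. The latter follows from their assumption $\operatorname{tr}\omega_P^{1-s}<\infty$, since $\omega_x^{1+s}\le\omega_x$.

To see this, let $\pi$ be $P^{\otimes n}$ conditioned on admissibility, so that $\pi\le2P^{\otimes n}$ for large $n$. Take the references $\rho_P^{\otimes n},\omega_P^{\otimes n}$ and $\ell=nR'$ with $\chi_E(P)<R'<\chi_B(P)-R$. For $\eta=e^{-n\gamma}$ with small $\gamma$, Lemma 4 and Chernoff's bound make both errors exponentially small. Bob needs no moment assumption, because $\mathbb Ee^{-\imath}\le1$.

## 5. Strict degradation implies amplification

The next result plays the role that reverse hypercontractivity plays in other converses [17]. We prove it by analytic continuation.

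**Proposition 7.** In each of the three classes there is a channel $\mathcal N$ with $\mathcal N(\rho_y)=\omega_y$ for all letters $y$ and with the following property. For $1\le L\le cn$ and $\eta=e^{-L}$, the map $\mathcal N^{\otimes n}$ is $(\eta,\Gamma)$-amplifying with $\log\Gamma\le KL\log(n/L)$.

*Proof.* Fix a word $x$ and a test $T$. Put $\Omega=\rho_x^{1/2}$ and $X=(\mathcal N^{\otimes n})^*(T)$. Below we construct a number $z_0\in(0,1)$, depending only on the channel, and a holomorphic map $F$ from the unit disc to the Hilbert–Schmidt unit ball, such that
$$
F(0)=(\operatorname{tr}\omega_xT)\,\Omega,\qquad
|\langle v,F(z)\rangle|^2\le e^{Kn(z_0-z)}\langle v,Xv\rangle
\tag{8}
$$
for all $v$ and all $z\in[z_0-c,z_0]$.

Assume (8) for now. Let $f(z)=\langle(1-\hat T)\Omega,F(z)\rangle$, $\alpha=L/n$ and $I=[z_0-\alpha,z_0]$. Then $|f|\le1$ on the disc, and $|f|\le\xi:=(e^{KL}/\Gamma)^{1/2}$ on $I$. We take $\Gamma$ large enough that $\xi\le1$.

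The potential
$$
u(z)=\frac1\alpha\int_I\log\Big|\frac{1-sz}{z-s}\Big|\,ds
$$
is continuous on the closed disc, harmonic off $I$, and zero on the unit circle. It satisfies $u\le u_{\max}:=\log(4e/\alpha)$ and $u(0)\ge\log(1/z_0)$. The maximum principle, applied to $\log|f|-(u/u_{\max})\log\xi$ off $I$, gives
$$
\operatorname{tr}\omega_xT\cdot\operatorname{tr}\rho_x(1-\hat T)=f(0)\le\xi^{\log(1/z_0)/u_{\max}}.
$$
The right side equals $\eta^4/4$ when
$$
\log\Gamma=KL+\frac{2\log(4/\eta^4)\log(4en/L)}{\log(1/z_0)}.
$$
This proves the proposition, given (8).

**Proof of (8) for (Fin).** Put $z_0=1-\lambda$. For each letter $y$, write $\mathcal N=z_0\mathcal M_y+(1-z_0)\omega_y\operatorname{tr}(\cdot)$. Then $\mathcal M_y$ is a channel with $\mathcal M_y(\rho_y)=\omega_y$. Define
$$
\mathcal N_{y,z}=z\mathcal M_y+(1-z)\omega_y\operatorname{tr}(\cdot),\qquad
X_z=\Big(\bigotimes_i\mathcal N_{x_i,z}\Big)^*(T).
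$$
Let $P_i$ be the projection onto the unit vector $\rho_{x_i}^{1/2}$ in the $i$th Hilbert–Schmidt space. Then
$$
F(z):=X_z\Omega=\Big[\bigotimes_i\big(P_i+z(1-P_i)\big)\Big](X_1\Omega).
$$
So $F$ is a polynomial of norm at most one on the disc, and it has the required value at $0$.

For $0\le z\le z_0$, the map $\frac{1-z}{1-z_0}\mathcal N-\mathcal N_{y,z}$ is completely positive. Hence $X_z\le e^{n(z_0-z)/\lambda}X$. Since $X_z$ is a test, $|\langle v,X_z\Omega\rangle|^2\le\langle v,X_zv\rangle$. This gives (8).

**Proof of (8) for (Bos).** Put $W_N(y)=e^{(N+1/2)|y|^2}U(y)$ and
$$
t=\min\Big\{\frac{N_E}{N_B},\frac{N_E+1}{N_B+1}\Big\}^{1/2}.
$$
For $z\in[0,1]$, define $\mathcal N_z^*(W_{N_E}(y))=W_{N_B}(zty)$. This is a Gaussian channel, because it satisfies the complete positivity condition [18]
$$
N_E+\tfrac12-z^2t^2(N_B+\tfrac12)\ge\tfrac12|1-z^2t^2|.
$$
Let $z_0=\sqrt{\kappa_E/\kappa_B}/t$. Then $z_0<1$ by (2), and $\mathcal N=\mathcal N_{z_0}$ maps $\rho_y$ to $\omega_y$. By displacement covariance, we may assume $x=0$. Put $X_z=(\mathcal N_z^{\otimes n})^*(T)$.

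We use the Araki–Woods representation. The vectors $e(y)=\big(\bigotimes_iW_{N_B}(y_i)\big)\Omega$, for $y\in\mathbb C^n$, span a dense subspace of Hilbert–Schmidt space. They satisfy
$$
\langle e(y),e(y')\rangle=\exp\big((N_B+1)\,\bar y\cdot y'+N_B\,y\cdot\bar y'\big).
$$
They can therefore be identified with the exponential vectors of $(\sqrt{N_B+1}\,y,\sqrt{N_B}\,\bar y)$ in the Fock space over $\mathbb C^{2n}$, with $\Omega$ as the vacuum.

Let $\hat n$ be the number operator of that Fock space. For $z\in[0,1]$ we have $z^{\hat n}e(y)=e(zy)$, so the closed span of these vectors reduces $\hat n$. It follows that
$$
X_z\Omega=z^{\hat n}X_1\Omega\qquad(0\le z\le1),
\tag{9}
$$
first when $T$ is a displacement operator and then, by normality, for every bounded $T$. Take $F(z)=z^{\hat n}X_1\Omega$. It is holomorphic, has norm at most one, and has the required value at $0$.

For the inequality in (8), view $\tau_{N_B}^{1/2}$ as a two-mode squeezed vacuum. Let $\Xi_z$ be the state obtained by applying $\mathcal N_z$ to its first mode. It is a centred Gaussian state with mean photon numbers $N_E,N_B$ and cross moment $w=zt\sqrt{N_B(N_B+1)}$. It is thus a two-mode squeezing of $\tau_{n_1}\otimes\tau_{n_2}$, where
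$$
n_1(n_2+1)=N_E(N_B+1)-w^2,\qquad n_2(n_1+1)=N_B(N_E+1)-w^2.
$$
Both quantities are positive for $z<1$, so $\Xi_z$ is faithful.

We use the order-two Petz formula of [19]. Let $\Xi,\Xi'$ be faithful centred Gaussian states, and let $\mathsf V,\tilde{\mathsf V}$ be the covariance matrices of $\Xi$ and $\Xi'^2/\operatorname{tr}\Xi'^2$. If $\mathsf V>\tilde{\mathsf V}$, then
$$
\operatorname{tr}\Xi'^2\Xi^{-1}=k(\Xi)\,\operatorname{tr}(\Xi'^2)\,\det(\mathsf V-\tilde{\mathsf V})^{-1/2},
$$
where $k(\Xi)<\infty$ depends only on $\Xi$. The condition holds at $\Xi'=\Xi$, because squaring strictly cools each normal mode.

Consequently, $\Upsilon(z)=\operatorname{tr}\Xi_z^2\Xi_{z_0}^{-1}$ is finite and smooth near $z_0$. Since $\Upsilon(z_0)=1$, we have $\Upsilon(z)\le e^{K|z-z_0|}$ there.

Take $v=(1\otimes S^*)\Omega$, where $S$ is a bounded operator on the purifying modes. Such vectors are dense, because $N_B>0$. The Cauchy–Schwarz inequality gives
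$$
|\langle v,F(z)\rangle|^2=\big|\operatorname{tr}\Xi_z^{\otimes n}(T\otimes S)\big|^2
\le\Upsilon(z)^n\operatorname{tr}\Xi_{z_0}^{\otimes n}(T^2\otimes SS^*)
\le\Upsilon(z)^n\langle v,Xv\rangle.
\tag{10}
$$
This proves (8).

**Proof of (8) for (Gau).** Let $\mathcal N$ add independent Gaussian noise of variance $N_E-N_B$. By translation, assume $x=0$. Let $\Xi_z$ be the centred bivariate normal law with variances $N_E,N_B$ and correlation $z$. Let $\mathcal N_z$ be the conditional law of its first coordinate given its second. Then $\mathcal N=\mathcal N_{z_0}$ for $z_0=\sqrt{N_B/N_E}$.

Equation (9) is now Mehler's formula, with $\hat n$ the Hermite degree. Inequality (10) holds with $\Upsilon(z)=\int\Xi_z^2/\Xi_{z_0}$. This Gaussian integral is finite and smooth near $z_0$, and equals one at $z_0$. ∎

## 6. Normal approximation

**Lemma 8.** To each admissible word $x$ of length $n\ge2$, one can assign a number $s=s(x)\in[0,K]$ and a reference state $\sigma_x$, with at most $n^K$ distinct references, so that the following hold. Here $\imath_B,\imath_E$ belong to the pairs $(\rho_x,\sigma_x)$ and $(\omega_x,\mathcal N^{\otimes n}(\sigma_x))$. Their means are $\mu_B,\mu_E$ and their variances are $v_B,v_E$.

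- **(R1)** Each of $\imath_B,\imath_E$ is distributed as a sum of $n$ independent variables $\xi_i$ with $\mathbb Ee^{c|\xi_i|}\le K$.
- **(R2)** For each party, $|\mu-n\chi|+|v-nV|\le Kns$.
- **(R3)** $\mu_B-\mu_E\le nC-cns^2$.
- **(R4)** There is a law $\pi$ on admissible words that have $s\le K/n$ and a common reference $\sigma$, such that $\int\rho_x\,d\pi\le n^K\sigma$.

*Proof for (Bos) and (Gau).* Let $P$ be the centred Gaussian input of energy $\mathcal E$, circularly symmetric in (Bos). Put $\sigma_x=\rho_P^{\otimes n}$ and $s=\mathcal E-\|x\|^2/n$. A passive unitary, or a rotation, reduces the calculation to a word whose letters all equal $\sqrt{\mathcal E-s}$.

In (Bos), each summand is $\log\frac{N'+1}{N+1}-\beta(N)i+\beta(N')j$. Here $i$ and $j$ are distributed as the photon numbers of $\tau_N$ and of its displacement. The displacement is bounded, so both have uniform exponential tails. Direct calculation gives
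$$
\mu/n=\chi-\kappa\beta(N')s,\qquad v/n=V-\kappa\beta(N')^2(2N+1)s.
$$
Moreover,
$$
\kappa\beta(N')=\int_0^1\frac{du}{\mathcal E+(N+u)/\kappa},
$$
and (2) makes this strictly larger for Bob than for Eve.

In (Gau), each summand is a quadratic polynomial in a standard normal variable, with bounded coefficients, and
$$
\mu/n=\chi-\frac s{2(N+\mathcal E)},\qquad v/n=V-\frac{Ns}{(N+\mathcal E)^2}.
$$

These formulas give (R1)–(R3) in both cases. For (R4), condition $P^{\otimes n}$ on $n\mathcal E-1\le\|x\|^2\le n\mathcal E$. By Stirling's formula, this event has probability at least $c/\sqrt n$.

*Proof for (Fin).* Let $P$ be the type of $x$. Put $s=\|P-P^*\|_1$, $Q=(P+P^*)/2$ and $\sigma_x=\rho_Q^{\otimes n}$. The domination hypothesis and $\rho_Q\ge\rho_{P^*}/2$ give
$$
\rho_y\le K\rho_Q,\qquad e^{-Ks}\rho_{P^*}\le\rho_Q\le e^{Ks}\rho_{P^*}.
$$
Applying $\mathcal N$ gives the same bounds for Eve. The first bound implies $\mathbb Ee^{\pm\xi_i}\le K$, which is (R1).

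By operator monotonicity, the second bound implies $\|\log\rho_Q-\log\rho_{P^*}\|\le Ks$. The law of $\xi_i$ is the spectral distribution of $v\mapsto v\log\rho_{x_i}-(\log\rho_Q)v$ in the vector $\rho_{x_i}^{1/2}$. Replacing $Q$ by $P^*$ therefore changes its mean and standard deviation by at most $Ks$. This proves (R2).

For (R3), put $I(P)=\chi_B(P)-\chi_E(P)$ and $\psi_Q(y)=D(\rho_y\|\rho_Q)-D(\omega_y\|\omega_Q)$. By joint convexity and data processing, $\mathcal N$ contracts relative entropy by the factor $1-\lambda$. For any law $P'$ and any law $Q\ge P^*/2$, Donald's identity and Pinsker's inequality give
$$
\sum_yP'(y)\psi_Q(y)=I(P')+D(\rho_{P'}\|\rho_Q)-D(\omega_{P'}\|\omega_Q)
\ge I(P')+\tfrac\lambda2\|\rho_{P'}-\rho_Q\|_1^2.
\tag{11}
$$
For $Q_t=(1-t)P^*+t1_y$ with $t\le1/2$, this yields $C\ge I(Q_t)\ge(1-t)C+t\psi_{Q_t}(y)$. Letting $t\to0$ shows that $\psi_{P^*}(y)\le C$. A second use of (11) gives
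$$
C-I(Q)\ge A(Q)+\tfrac\lambda2\|\rho_Q-\rho_{P^*}\|_1^2,\qquad
A(Q):=\sum_yQ(y)\big(C-\psi_{P^*}(y)\big)\ge0.
$$

The function $A(Q)+\|\rho_Q-\rho_{P^*}\|_1$ is positively homogeneous in $Q-P^*$. By the identity in (11), it vanishes only at maximizers of $I$, hence only at $P^*$. The cone of feasible directions at $P^*$ is closed, so compactness bounds this function below by $c\|Q-P^*\|_1$. Since $A$ is bounded, $C-I(Q)\ge c\|Q-P^*\|_1^2$.

Now $P=2Q-P^*$, so (11) gives
$$
\frac{\mu_B-\mu_E}n=2I(Q)-\sum_yP^*(y)\psi_Q(y)\le2I(Q)-C\le C-cs^2 .
$$

For (R4), let $\pi$ be uniform on a type class with $s\le|\mathcal X|/n$, where $\mathcal X$ is the alphabet. Then $\pi\le(n+1)^{|\mathcal X|}P^{\otimes n}$ and $\rho_P\le e^{K/n}\rho_Q$. ∎

From now on, $h_x^B$ and $h_x^E$ use these references.

**Lemma 9.** Let $1\le L\le n$, $\eta=e^{-L}$ and $\Delta_x=K(L+s\sqrt{nL})$, with $K$ large enough. For all admissible $x$ and all real $t$,
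$$
\Phi\Big(\frac{\mu_B-t-\Delta_x}{a\sqrt n}\Big)-K\eta\le h_x^B(t)\le\Phi\Big(\frac{\mu_B-t+\Delta_x}{a\sqrt n}\Big)+K\eta.
$$
The same holds for Eve, with $\mu_E$ and $b$. There is also an integer $1\le\Lambda\le Kn$ with $h_x^E(\Lambda)\le e^{-n}$ for all admissible $x$.

*Proof.* We use the one-dimensional case of Zaitsev's theorem [20]. Suppose $S$ has variance $v$, and $\varphi(z)=\log\mathbb Ee^{zS}$ is analytic with $|\varphi'''(z)|\le\tau v$ on $|z|<1/\tau$. Let $S'$ be Gaussian with the same mean and variance. Then, for an absolute constant $c_1$ and all $u>0$,
$$
\Pr[S>t]\le\Pr[S'>t-u]+c_1e^{-u/(c_1\tau)},
$$
and the same holds with $S$ and $S'$ exchanged.

Let $Z$ be standard normal. If $s$ is below a small constant $s_0$, then $v_B\ge nV_B/2$ by (R2). By (R1), the theorem applies to $\imath_B$ with $\tau\le K$, and we take $u=KL$. By (R2), $|\sqrt{v_B}-a\sqrt n|\,|Z|\le Ks\sqrt{nL}$ except with probability $K\eta$.

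If $s>s_0$, Bernstein's inequality bounds both $|\imath_B-\mu_B|$ and $a\sqrt n|Z|$ by $K\sqrt{nL}\le(K/s_0)s\sqrt{nL}$, except with probability $K\eta$.

In both cases, the asserted bounds hold for $\Pr[\imath_B>t]$. Lemma 4 with $u=2L$ transfers them to $h_x^B$. The proof for Eve is identical. The last assertion follows from (R1), Markov's inequality, and Lemma 4 with $u=\Lambda/2$. ∎

## 7. The function $r$

Write $\epsilon',\delta'$ for the arguments of $\Phi^{-1}$ in (3). Under the hypotheses of Theorem 1,
$$
\epsilon'\le\frac\epsilon{1-\delta}\le1-\zeta,\qquad \delta'\le\frac\delta{1-\epsilon}\le1-\zeta.
\tag{12}
$$
The objective in (3) therefore tends to $-\infty$ as $p\to\epsilon$ or $q\to\delta$, and the maximum is attained. Using (12) and the choice $p=q=0$, we get $-K\sqrt d\le r\le K$. Hence every maximizer has $\epsilon',\delta'\ge e^{-Kd}$.

The derivative of $\Phi^{-1}$ at $u$ is at most $K/\min(u,1-u)$. Keeping a maximizer $(p,q)$ fixed while perturbing the errors, and then exchanging the roles of the two error pairs, gives a constant $K_0\ge1$ such that
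$$
|\tilde\epsilon-\epsilon|,\ |\tilde\delta-\delta|\le e^{-K_0d}
\quad\Longrightarrow\quad|r(\tilde\epsilon,\tilde\delta)-r(\epsilon,\delta)|\le1/n.
\tag{13}
$$

**Lemma 10.** Let $\epsilon,\delta>0$ with $\epsilon+\delta<1$. If a real number $r_0$ and a random variable $\Theta$ satisfy
$$
\mathbb E\,\Phi\big((r_0+\Theta)/a\big)\le\epsilon,\qquad\mathbb E\,\Phi(-\Theta/b)\le\delta,
$$
then $r_0\le r(\epsilon,\delta)$.

*Proof.* Allow $\Theta\in[-\infty,\infty]$. The two integrands sum to at least $\Phi(r_0/(a+b))$, so the feasible values of $r_0$ are bounded above. By compactness, we may assume $r_0$ is the largest one.

For this $r_0$, the feasible error pairs form a convex, upward closed set. The pair $(\epsilon,\delta)$ lies on its boundary, since otherwise $r_0$ could be increased. So there are $w_1,w_2\ge0$, not both zero, with
$$
w_1\epsilon+w_2\delta=\min_{\theta\in[-\infty,\infty]}f(\theta),\qquad
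f(\theta)=w_1\Phi\big((r_0+\theta)/a\big)+w_2\Phi(-\theta/b).
$$
It follows that $\Theta$ almost surely minimizes $f$.

Both weights are positive, since otherwise $\min f=0$. The function $f$ is not constant, since that would force $w_1=w_2$ and $\epsilon+\delta=1$. The sign of $f'$ is the sign of a polynomial of degree at most two. Therefore $f$ has at most one finite minimizer $\theta$.

Put $p=\Pr[\Theta=\infty]\le\epsilon$ and $q=\Pr[\Theta=-\infty]\le\delta$. Then $p+q<1$, and the constraints become $\Phi((r_0+\theta)/a)\le\epsilon'$ and $\Phi(-\theta/b)\le\delta'$. Thus $p<\epsilon$, $q<\delta$ and $r_0\le a\Phi^{-1}(\epsilon')+b\Phi^{-1}(\delta')$. ∎

## 8. Proofs of the main results

*Proof of Theorem 1.* Put $L=2K_0d\ge\log n$ and $\eta=e^{-L}$. Put $\epsilon_\pm=\epsilon\pm e^{-K_0d}$ and $\delta_\pm=\delta\pm e^{-K_0d}$. Choose the constant $c$ in the theorem small. Then $n$ is large, Proposition 7 and Lemma 9 apply, and every term $K\eta$ below is at most $e^{-K_0d}$.

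**Converse.** Apply Theorem 5 with the references of Lemma 8 and $\bar\omega=\bar\omega_1$. By Proposition 7, $\Delta\le KL\log(n/L)$. Define the random variable
$$
\Theta=(\ell-\mu_E+\Delta_x)/\sqrt n.
$$
Lemma 9 gives $\mathbb E\Phi(-\Theta/b)\le\delta_+$.

Completing the square gives $2\Delta_x\le cns^2+KL$, with $c$ the constant in (R3). Hence (R3) implies
$$
\log M+\ell-\Delta-\mu_B-\Delta_x\ge\sqrt n\,(r_0+\Theta),\qquad
r_0:=\frac{\log M-nC-\Delta-KL}{\sqrt n}.
$$
Lemma 9 now gives $\mathbb E\Phi((r_0+\Theta)/a)\le\epsilon_+$. By Lemma 10, $r_0\le r(\epsilon_+,\delta_+)$. Together with (13), this is the upper bound.

**Achievability.** Let $(p,q)$ attain $r_-=r(\epsilon_-,\delta_-)$, with corresponding $\epsilon',\delta'$. Put $\theta=-b\Phi^{-1}(\delta')$, so that $\theta\ge-K$. Use the law $\pi$ and the reference $\sigma$ of (R4) in Theorem 6, with $\sigma_E=\mathcal N^{\otimes n}(\sigma)$. Then $\Delta'\le KL$. On the support of $\pi$, we have $\Delta_x\le KL$ and $|\mu-n\chi|\le K$ for each party.

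For sufficiently large constants $K_1$ and then $K_2$, set
$$
M=\big\lfloor e^{nC+\sqrt n\,r_--K_2L}\big\rfloor,\qquad
\ell=\begin{cases}
n\chi_E+\sqrt n\,\theta+K_1L&\text{with probability }1-p-q,\\
\Lambda&\text{with probability }p,\\
0&\text{with probability }q.
\end{cases}
$$
If $M=0$, the lower bound is trivial, so assume $M\ge1$. Since $V_E>0$, we have $\chi_E>0$, and hence $\ell\ge0$.

Lemma 9 bounds the contributions of the three values of $\ell$ to $(\epsilon_0,\delta_0)$ by
$$
(\epsilon'+K\eta,\ \delta'+K\eta),\qquad(1,\ \eta),\qquad(K\eta,\ 1),
$$
respectively. For the last one, we use $r_-\le K$ and $\Phi((K-\sqrt n\chi_E)/a)\le\eta$.

Averaging gives $\epsilon_0\le\epsilon_-+K\eta$ and $\delta_0\le\delta_-+K\eta$. Theorem 6 therefore supplies a code with $M$ messages, maximal error at most $\epsilon$ and leakage at most $\delta$. Together with (13), this is the lower bound. ∎

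*Proof of Corollary 2.* Part 1 is the case $d=O(\log n)$.

For part 2, the function $m(u)=\Phi(u)/\Phi'(u)$ increases from $0$ to $\infty$. The derivative in $p$ of the objective in (3) is
$$
\frac{b\,m(\Phi^{-1}(\delta'))-a\,m(-\Phi^{-1}(\epsilon'))}{1-p-q}.
$$
The derivative in $q$ is obtained by exchanging $(a,\epsilon')$ with $(b,\delta')$. For small $\epsilon,\delta$, (12) makes both derivatives negative on the whole domain, so $p=q=0$ is optimal. At $p=q=0$, as $(\epsilon,\delta)\to(\frac12,\frac12)$, the two derivatives tend to $\pm(b-a)m(0)$. If $a\ne b$, one of these limits is positive.

Part 3 follows from Theorem 1, part 2, and $\Phi^{-1}(e^{-n\gamma_i})/\sqrt n\to-\sqrt{2\gamma_i}$. ∎

## References

[1] M. Frey, I. Bjelaković, J. Nötzel, S. Stańczak, *Semantic security with infinite-dimensional quantum eavesdropping channel*, arXiv:2205.07663.

[2] W. Yang, R. F. Schaefer, H. V. Poor, *Wiretap channels: nonasymptotic fundamental limits*, IEEE Trans. Inf. Theory 65 (2019); arXiv:1706.03866.

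[3] L. Luzzi, V. Bioglio, *Finite-blocklength performance of polar wiretap codes under a total variation secrecy constraint*, arXiv:2603.28109.

[4] H.-C. Cheng, L. Gao, *Tight one-shot analysis for convex splitting with applications in quantum information theory*, arXiv:2304.12055.

[5] M. M. Wilde, *Convex splitting by binary quantum hypothesis testing*, arXiv:2611.25496.

[6] M. M. Wilde, *Second-order asymptotics for the quantum and private capacities of the erasure channel*, arXiv:2611.32395.

[7] H.-C. Cheng, L. Gao, *Error exponent and strong converse for quantum soft covering*, arXiv:2202.10995.

[8] H.-C. Cheng, P.-C. Liu, *Error exponents for quantum packing problems via an operator layer cake theorem*, arXiv:2507.06232.

[9] H.-C. Cheng, L. Gao, S.-B. Li, H. Qiu, *Exponential analysis for trace-distance errors in quantum information theory*, arXiv:2611.34468.

[10] M. Hayashi, H. Tyagi, S. Watanabe, *Strong converse for a degraded wiretap channel via active hypothesis testing*, arXiv:1410.0443.

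[11] S. Beigi, M. Tomamichel, *Strong converses for quantum channel capacities from blowing-up lemmata*, arXiv:2609.11771.

[12] H.-C. Cheng, C. Hirche, M. Tomamichel, *The exact strong converse exponent for private communication over quantum channels*, arXiv:2609.38144.

[13] V. Y. F. Tan, *Second-order asymptotics for the scalar Gaussian broadcast channel*, arXiv:2611.01583; D. Cao, *Second-order image characterization with distortion and secrecy*, arXiv:2610.09472.

[14] N. Datta, R. Renner, *Smooth entropies and the quantum information spectrum*, IEEE Trans. Inf. Theory 55 (2009); B. Regula, L. Lami, N. Datta, *Tight relations and equivalences between smooth relative entropies*, arXiv:2501.12447.

[15] M. Nussbaum, A. Szkoła, *The Chernoff lower bound for symmetric quantum hypothesis testing*, Ann. Statist. 37 (2009); K. Li, *Second-order asymptotics for quantum hypothesis testing*, Ann. Statist. 42 (2014).

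[16] M. Hayashi, H. Nagaoka, *General formulas for capacity of classical-quantum channels*, IEEE Trans. Inf. Theory 49 (2003), Lemma 2.

[17] J. Liu, R. van Handel, S. Verdú, *Second-order converses via reverse hypercontractivity*, Math. Stat. Learn. 2 (2019); S. Beigi, N. Datta, C. Rouzé, *Quantum reverse hypercontractivity: its tensorization and application to strong converses*, Commun. Math. Phys. 376 (2020).

[18] A. S. Holevo, *Quantum Systems, Channels, Information*, 2nd ed., De Gruyter, 2019, Chapter 12.

[19] K. P. Seshadreesan, L. Lami, M. M. Wilde, *Rényi relative entropies of quantum Gaussian states*, J. Math. Phys. 59 (2018), 072204.

[20] A. Yu. Zaitsev, *Estimates of the Lévy–Prokhorov distance in the multivariate central limit theorem for random vectors with finite exponential moments*, Theory Probab. Appl. 31 (1986), 203–220.
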